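\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{conjectureY}{Yau's Conjecture}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\sech}{\operatorname{sech}}
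\newcommand{\dd}{\,d}

\begin{document}

\title[A short proof for stacked Clifford tori]
{A short proof of Yau's conjecture for the stacked Clifford tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pigazzini's theorem that Wiygul's stackings of $N\ge2$ Clifford tori in the
three-sphere have first Laplace eigenvalue $2$ when the lattice parameter $m$ is large, and that the
first nonzero eigenvalue with a fully symmetric eigenfunction tends to $4$. After division by the
lattice translations and rescaling, the surface becomes a chain of $N$ fixed perforated tori joined
by single necks. Every function on the chain splits, orthogonally for the Dirichlet energy, into an
explicit piecewise affine function and a remainder which satisfies a uniform Poincar\'e inequality.
This one splitting bounds the eigenvalue from both sides and improves the error from $O(m^{-1})$ to
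$O(m^{-2})$. We also show that the coordinate functions span the first eigenspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Yau's conjecture}
On a closed minimal hypersurface $\Sigma^{n}$ of the unit sphere $\bS^{n+1}$, every linear function
$\eta$ of $\bR^{n+2}$ solves $\Delta_{\Sigma}\eta+n\eta=0$ \cite{Takahashi}. The first nonzero Laplace
eigenvalue $\lambda_{1}(\Sigma)$ is therefore at most $n$. Problem 100 of \cite{Yau} is usually stated
as follows.

\begin{conjectureY}
The equality $\lambda_{1}(\Sigma)=n$ holds whenever $\Sigma$ is embedded.
\end{conjectureY}

The basic general estimate is $\lambda_{1}\ge n/2$, due to Choi and Wang \cite{ChoiWang}; see
\cite{Zhao} for a recent refinement. A general proof is announced in \cite{Zeng}, but later papers
such as \cite{Zhao,Chen} treat the conjecture as open, and we make no use of that preprint. Known
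cases include isoparametric hypersurfaces \cite{TangYan}, hypersurfaces of constant scalar curvature
\cite{Chen}, and the Lawson and Karcher--Pinkall--Sterling surfaces, which Choe and Soret
\cite{ChoeSoret} treated by means of their reflection symmetries.

\subsection{Doublings and chains}
Kusner and McGrath \cite{KusnerMcGrath} extended the reflection method to certain doublings of the
equatorial sphere, and showed that it can identify the first eigenspace as well. Kapouleas and McGrath
\cite{KM} treated large families of doublings of the sphere and of the Clifford torus, using an exact
or approximate symmetry between the two sheets. In the toral case they found an approximately odd
eigenfunction with eigenvalue close to $4$.

Chains of arbitrarily many sheets were handled by Pigazzini \cite{P}, whose paper is the closest to
this one and contains the only earlier proof known to us for $N\ge3$. He reduces the question to
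symmetric functions, compares these with functions on a weighted path, and discovers that the
balancing conditions of the construction make the limiting eigenvalue equal to $4$ for every $N$. We
keep this plan and replace its two main steps by much shorter arguments.

\subsection{Stacked Clifford tori}
Fix integers $N\ge2$ and $k,\ell\ge1$. For large $m$, Wiygul \cite{Wiygul} constructed a closed
embedded minimal surface in $\bS^{3}$ made of $N$ nearly coincident Clifford tori, with $k\ell m^{2}$
catenoidal tunnels between consecutive ones; this generalises the doublings of Kapouleas and Yang
\cite{KY}. The surface is invariant under a reflection group $\cG\cong D_{km}\times D_{\ell m}$, and
it is a small perturbation of an explicit initial surface. As in \cite{P}, a \emph{stacked Clifford
torus of type $(N,k,\ell,m)$} is any $\cG$-invariant closed embedded minimal surface whose metric
agrees equivariantly with that of an initial surface up to factors $1\pm m^{-2}$ (Definition
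\ref{def:stacked}).

\subsection{Results}
Let $\lambda^{\cG}(\Sigma)$ denote the least nonzero eigenvalue which has a $\cG$-invariant
eigenfunction.

\begin{theoremA}
Given $N\ge2$ and $k,\ell\ge1$, there are $m_{0}$ and $C$ such that, for $m\ge m_{0}$, each stacked
Clifford torus $\Sigma$ of type $(N,k,\ell,m)$ has
\[
\lambda_{1}(\Sigma)=2\qquad\text{and}\qquad|\lambda^{\cG}(\Sigma)-4|\le Cm^{-2}.
\]
This applies to all the surfaces of \cite{Wiygul} with $m\ge m_{0}$.
\end{theoremA}

This is \cite[Theorem A]{P}, for the same class of surfaces, with $m^{-2}$ in place of $m^{-1}$. The
proof also answers the closing problem of \cite{P}.

\begin{theoremB}
For the surfaces of Theorem A, the first eigenspace is the four-dimensional space of restrictions of
linear functions on $\bR^{4}$.
\end{theoremB}

\subsection{Method}
By the reflection argument, both theorems follow from the estimate for $\lambda^{\cG}$. Three
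observations give that estimate.

First, we divide by the lattice translations and rescale. The result is a surface of genus $N$ with
one neck per layer, whose toral pieces do not depend on $m$. The ordinary Poincar\'e and trace
inequalities on two fixed surfaces then replace the extension operator, the Poincar\'e inequality on
a finely perforated torus and the aggregate trace estimate of \cite{P}.

Second, given a function $u$, we subtract the function which is constant on the tori, affine along the
necks, and has the same mean jump as $u$ across each neck. The two parts are exactly orthogonal in
energy. The remainder has no jumps, so its Poincar\'e constant does not depend on the lengths of the
necks. The Cauchy--Schwarz inequality finishes the comparison with the path. This replaces the
reduction theorem \cite[Theorem C]{P}, which we neither use nor reprove.

Third, summing the balancing equations against $\sin(i\pi/N)$ gives the lengths of the necks at once,
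with the required error. No Perron--Frobenius or implicit function argument is needed for this.

The piecewise affine test functions are those of \cite{P}, and the approximation of small eigenvalues
by a graph is classical; see for instance Burger \cite{Burger}. Bounding an eigenvalue from below
through an energy-orthogonal projection is a device from finite element theory, which we borrow from
Liu and Oishi \cite{LiuOishi,Liu}. Our contribution is to note that here the projection is explicit
and its error is controlled by an elementary inequality.

\subsection{What is used from the construction}
From \cite{Wiygul} we take the definition of the initial surfaces, with the balancing equations and
the bounds on their parameters, and the existence theorem with its estimate for the perturbation.
These are stated in Section \ref{sec:surfaces}, in the form and with the published numbering recorded
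in \cite[Section 3]{P}. None of them concerns the spectrum of the Laplacian. No result proved in
\cite{P} is assumed.

\subsection{Organisation}
Section \ref{sec:prelim} contains the reflection lemma and Section \ref{sec:surfaces} describes the
surfaces. The neck lengths are computed in Section \ref{sec:balancing}, the splitting is carried out
in Section \ref{sec:sector}, and the theorems are deduced in Section \ref{sec:proof}. Section
\ref{sec:remarks} records two by-products.

\begin{convention}
The positive constants $C$, and those implicit in $O(\cdot)$, depend only on $N,k,\ell$, and $m$ is
large in terms of these three numbers. For metrics, $h'=(1+O(\varepsilon))h$ means
$(1-C\varepsilon)h\le h'\le(1+C\varepsilon)h$.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

For an $H^{1}$ function $u$ on a closed connected surface, put
\[
\cE(u):=\int|\nabla u|^{2},\qquad \Var(u):=\min_{\kappa\in\bR}\int(u-\kappa)^{2}.
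\]
The square root of $\Var$ is a seminorm, and the variational principle reads
\begin{equation}\label{eq:var}
\frac{1}{\lambda^{\cG}}=\sup\Bigl\{\frac{\Var(u)}{\cE(u)}:\ u\in H^{1}\text{ is $\cG$-invariant and
nonconstant}\Bigr\}.
\end{equation}
If $h'=(1+O(\varepsilon))h$ with $\varepsilon$ small, then passing from $h$ to $h'$ changes $\cE$ and
$\Var$ by factors $1+O(\varepsilon)$. The energy $\cE$ is conformally invariant.

The next lemma is the argument of Choe and Soret \cite{ChoeSoret}, arranged so as to give the
eigenspace too. For such refinements see \cite{KusnerMcGrath,KusnerWang}.

\begin{lemma}[Reflection lemma]\label{lem:reflection}
Let $\Sigma\subset\bS^{3}$ be a closed connected embedded minimal surface, invariant under a finite
group $\cG$ generated by reflections in great spheres. If $\lambda^{\cG}(\Sigma)>2$, then
$\lambda_{1}(\Sigma)=2$ and the first eigenspace is the space $\cL$ of restrictions of linear functions.
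\end{lemma}

\begin{proof}
Let $u$ belong to the first eigenspace and be $L^{2}$-orthogonal to $\cL$. Let $\sigma\in\cG$ be the
reflection in $\{\eta=0\}$, with $\eta$ linear. Then $\psi:=u-u\circ\sigma$ also belongs to the first
eigenspace and is orthogonal to $\cL$. Suppose $\psi\ne0$. By Courant's nodal domain theorem
$\{\psi>0\}$ is nonempty and connected. It misses $\{\eta=0\}$, so we may assume $\eta>0$ on it. Its
mirror image is $\{\psi<0\}$, where then $\eta<0$. Hence $\int\psi\eta>0$, a contradiction.

Thus $u$ is $\cG$-invariant, and $u=0$ because $\lambda_{1}\le2<\lambda^{\cG}$. So no first
eigenfunction is orthogonal to $\cL$. As $\cL$ lies in the eigenspace of $2$, both claims follow.
\end{proof}

\section{The surfaces of Wiygul}\label{sec:surfaces}

Numbered citations in this section refer to \cite{Wiygul}. As there, we label the two factors of
$\bC^{2}$ so that $k\le\ell$.

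\subsection{Coordinates and symmetries}
We use the coordinates \cite[(2.2)--(2.3)]{Wiygul}
\[
\Phi(x,y,z)=\bigl(e^{i\sqrt2x}\sin(z+\tfrac\pi4),\ e^{i\sqrt2y}\cos(z+\tfrac\pi4)\bigr),
\qquad (x,y)\in\bR^{2}/(\sqrt2\pi\bZ)^{2},\quad|z|<\tfrac\pi4,
\]
in which the round metric is
\begin{equation}\label{eq:round}
dx^{2}+dy^{2}+dz^{2}+\sin(2z)\,(dx^{2}-dy^{2}).
\end{equation}
Set
\[
X=\frac{\pi}{\sqrt2\,km},\quad Y=\frac{\pi}{\sqrt2\,\ell m},\quad R=\frac{1}{10\ell m},\quad
M=k\ell m^{2},\quad\Lambda=2X\bZ\times2Y\bZ .
\]
The group $\cG$ of \cite[(2.25)--(2.26)]{Wiygul} is generated by $x\mapsto-x$, $x\mapsto2X-x$,
$y\mapsto-y$ and $y\mapsto2Y-y$. Each of these acts on one factor of $\bC^{2}$ as the reflection in a
line and fixes the other factor, so it is the reflection in a great sphere. The translations by
$\Lambda$ form a subgroup $\cH\subset\cG$ of order $M$.

\subsection{Waist radii and balancing conditions}
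The construction fixes numbers $b_{0},\dots,b_{N}$ with $b_{0}=b_{N}=0$, $b_{1}=1$ and
$b_{2}\le2-1/C$, such that
\begin{equation}\label{eq:balance}
C^{-1}\le b_{i}\le C,\qquad b_{i-1}+b_{i+1}=\Bigl(b_{2}+\frac{8\pi}{M}\ln b_{i}\Bigr)b_{i}
\qquad(1\le i\le N-1);
\end{equation}
see \cite[(2.12), (3.17), Lemma 3.18]{Wiygul}. The equations are listed there for $2\le i\le N/2$. The
one for $i=1$ is trivial, and the others follow from the rule $b_{N-i}=b_{i}$. The values $b_{2}=0$ for
$N=2$ and $b_{2}=1$ for $N=3$ fit the same pattern.

An initial surface depends on parameters $\zeta,\xi\in\bR^{N-1}$, bounded by a fixed constant
$c[N,k,\ell]$. Its waist radii are \cite[(2.13)--(2.14)]{Wiygul}
\[
\tau_{1}=R\exp\Bigl(\zeta_{1}-\frac{M(2-b_{2})}{8\pi}\Bigr),\qquad
\tau_{i}=e^{\zeta_{i}/M}b_{i}\tau_{1}\quad(1<i<N).
\]
Consequently $C^{-1}\le\tau_{i}/\tau_{1}\le C$, $\tau_{1}\le e^{-m^{2}/C}$, and
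\begin{equation}\label{eq:ai}
a_{i}:=\arcosh\frac{R}{\tau_{i}}=\frac{M(2-b_{2})}{8\pi}+O(1).
\end{equation}

\subsection{The initial surface}
For $1\le i\le N-1$ let $L_{i}:=(i-1)(X,Y)+\Lambda$, and let $L_{0}=L_{N}=\emptyset$. The initial
surface $\Sigma^{0}$ is $\cG$-invariant and consists of the following pieces
\cite[(2.6)--(2.9), (2.29)--(2.30), (4.23)--(4.25)]{Wiygul}.

The \emph{tunnels} of the $i$-th layer are the catenoids
\[
(t,\theta)\mapsto\bigl(p+\tau_{i}\cosh t\,(\cos\theta,\sin\theta),\ z_{i}^{K}+\tau_{i}t\bigr),
\qquad|t|\le a_{i},\quad p\in L_{i}.
\]
Each joins the $i$-th toral region, at $t=-a_{i}$, to the $(i+1)$-st, at $t=a_{i}$.

The $j$-th \emph{toral region}, $1\le j\le N$, is the graph of a function $\phi_{j}(x,y)$ over the
complement of the discs of radius $R$ centred at $L_{j-1}\cup L_{j}$. At distance $r\in[R,2R]$ from a
centre in $L_{i}$,
\[
\phi_{j}=z_{i}^{K}+(z_{j}-z_{i}^{K})\,\chi(r/R)\pm\tau_{i}\arcosh(r/\tau_{i})\,\bigl(1-\chi(r/R)\bigr),
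\]
where $\chi$ is a fixed cut-off rising from $0$ to $1$ on $[1,2]$. Elsewhere $\phi_{j}=z_{j}$. The
heights $z_{j}$ and $z_{i}^{K}$ are $O(m^{2}\tau_{1})$ \cite[(3.6)]{Wiygul}.

Let $g^{0}$ and $A^{0}$ be the induced metric and second fundamental form of $\Sigma^{0}$. Define a
piecewise smooth \emph{model metric} by
\[
h:=dx^{2}+dy^{2}\ \text{ on toral regions},\qquad
h:=\tau_{i}^{2}\cosh^{2}t\,(dt^{2}+d\theta^{2})\ \text{ on tunnels}.
\]
Wiygul's estimates involve a weight $\rho$, which lies between $m$ and $10\ell m$ on the toral regions
and equals $\tau_{i}^{-1}\sech t$ on the tunnels \cite[(4.11)--(4.15), (4.27)]{Wiygul}. In particular
$m\le\rho\le C/\tau_{1}$.

\begin{lemma}\label{lem:initial}
We have $g^{0}=(1+O(m^{-2}))h$ and $|A^{0}|\le C\rho$.
\end{lemma}

\begin{proof}
Since $a_{i}\le Cm^{2}$, the formulas above give $|z|\le Cm^{2}\tau_{1}$ on $\Sigma^{0}$ and
$|\nabla^{q}\phi_{j}|\le Cm^{2+q}\tau_{1}$ for $q=1,2$. All these bounds are $O(m^{-2})$. The Euclidean
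metric $dx^{2}+dy^{2}+dz^{2}$ induces $h$ on the tunnels and $h+d\phi_{j}^{2}$ on the toral regions, so
the first claim follows from \eqref{eq:round}.

The Euclidean second fundamental form $A_{E}$ has norm $\sqrt2\,\tau_{i}^{-1}\sech^{2}t$ on the tunnels
and at most $|\nabla^{2}\phi_{j}|$ on the toral regions. For $|z|\le\pi/8$ the metric \eqref{eq:round}
is uniformly equivalent to the Euclidean one and has bounded Christoffel symbols. Hence
$|A^{0}|\le C(|A_{E}|+1)\le C\rho$.
\end{proof}

\subsection{The minimal surfaces}
The class of surfaces is that of \cite{P}.

\begin{definition}\label{def:stacked}
A $\cG$-invariant closed embedded minimal surface $\Sigma\subset\bS^{3}$, with induced metric $g$, is a
\emph{stacked Clifford torus of type $(N,k,\ell,m)$} if some initial surface $\Sigma^{0}$ as above
admits a $\cG$-equivariant diffeomorphism $\Psi:\Sigma^{0}\to\Sigma$ with
$(1-m^{-2})g^{0}\le\Psi^{*}g\le(1+m^{-2})g^{0}$.
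\end{definition}

Wiygul's existence theorem \cite[Theorem 6.50, (6.61)]{Wiygul} provides, for large $m$, an initial
surface with unit normal $\nu$ and a smooth $\cG$-invariant function $f$ on it such that
\[
\Psi(p)=\cos f(p)\,p+\sin f(p)\,\nu(p)
\]
is an embedding with minimal image. The $C^{1}$ part of his weighted estimate is
\begin{equation}\label{eq:f}
|f|+\rho^{-1}|df|_{g^{0}}\le C\tau_{1}(m/\rho)^{\gamma},
\end{equation}
where $\gamma\in(0,1)$ is a fixed exponent. The group $\cG$ preserves $\nu$ \cite[(4.4)]{Wiygul}, so
$\Psi$ is equivariant.

\begin{lemma}\label{lem:wiygul}
For large $m$, Wiygul's surfaces are stacked Clifford tori.
\end{lemma}

\begin{proof}
Differentiate $\Psi$ in $\bR^{4}$ along a unit tangent vector $e$. By \eqref{eq:f} and Lemma
\ref{lem:initial},
\[
|d\Psi(e)-e|\le|f|+|f|\,|A^{0}|+|df|_{g^{0}}\le C(m\tau_{1})^{\gamma}(\rho\tau_{1})^{1-\gamma}
\le C(m\tau_{1})^{\gamma}=o(m^{-2}).\qedhere
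\]
\end{proof}

\section{Balancing and the length of the tunnels}\label{sec:balancing}

The quadratic form $\sum_{i=1}^{N-1}(c_{i+1}-c_{i})^{2}$ of the path on $N$ vertices has the
eigenvalues $\mu_{q}:=2-2\cos(q\pi/N)$, $0\le q\le N-1$, with eigenvectors
$c_{j}=\cos\frac{(2j-1)q\pi}{2N}$. Put
\[
\mu:=\mu_{1},\qquad a:=\frac{M\mu}{8\pi},
\]
so that $a$ is comparable to $m^{2}$.

\begin{lemma}\label{lem:length}
We have $2-b_{2}=\mu+O(m^{-2})$, and hence $a_{i}=a+O(1)$ for all $i$.
\end{lemma}

\begin{proof}
The numbers $s_{i}=\sin(i\pi/N)$ satisfy $s_{0}=s_{N}=0$ and $s_{i-1}+s_{i+1}=(2-\mu)s_{i}$. Multiply
the equation in \eqref{eq:balance} by $s_{i}$, sum over $1\le i\le N-1$ and shift indices on the left:
\[
(2-\mu)\sum s_{i}b_{i}=\sum\Bigl(b_{2}+\frac{8\pi}{M}\ln b_{i}\Bigr)s_{i}b_{i}.
\]
The weights $s_{i}b_{i}$ are positive, so $|2-\mu-b_{2}|\le\frac{8\pi}{M}\max|\ln b_{i}|\le C/M$. Now use
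\eqref{eq:ai}.
\end{proof}

\section{The invariant sector}\label{sec:sector}

\subsection{The quotient chain}
The group $\cH$ acts freely on $\Sigma^{0}$, and simply transitively on the tunnels of each layer. Let
$S:=\Sigma^{0}/\cH$, with the metric $R^{-2}h$. In this section $\cE$ and $\Var$ refer to $S$. It is a
chain of $N$ blocks and $N-1$ necks.

The \emph{block} $B_{j}$ is the flat torus $\bR^{2}/R^{-1}\Lambda$ with one unit disc removed if
$j\in\{1,N\}$, and with two removed otherwise. This torus has sides $10\sqrt2\pi\ell/k$ and
$10\sqrt2\pi$, and in the second case the two centres differ by half a diagonal. So \emph{the blocks do
not depend on $m$}. The area of the unperforated torus is
\[
\alpha:=\frac{2\pi^{2}}{MR^{2}}=\frac{200\pi^{2}\ell}{k}.
\]

The $i$-th \emph{neck} is $[-a_{i},a_{i}]\times\bS^{1}$ with the metric $\omega^{2}(dt^{2}+d\theta^{2})$,
where $\omega=\cosh t/\cosh a_{i}$. It joins $B_{i}$ to $B_{i+1}$, and $\theta$ is arc length on its
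two end circles. On either half of the neck we use the coordinate $s:=a_{i}-|t|$, which vanishes at the
adjacent block. Then
\begin{equation}\label{eq:neck}
\omega\le2e^{-s},\qquad
\text{area of a half-neck}=\pi(\tanh a_{i}+a_{i}\sech^{2}a_{i})=\pi+O(a^{-1}).
\end{equation}

For $u\in H^{1}(S)$, the \emph{jump} of $u$ across the $i$-th neck is the difference of its means on
the end circles:
\[
\delta_{i}(u):=\frac{1}{2\pi}\int_{0}^{2\pi}\bigl(u(a_{i},\theta)-u(-a_{i},\theta)\bigr)\dd\theta
=\frac1{2\pi}\iint u_{t}\dd t\dd\theta .
\]

\subsection{Piecewise affine functions}
For $c\in\bR^{N}$, let $v_{c}$ be the continuous function which equals $c_{j}$ on $B_{j}$ and, on each
neck, is an affine function of $t$ alone. Its slope on the $i$-th neck is $(c_{i+1}-c_{i})/(2a_{i})$.
By conformal invariance, for every $u\in H^{1}(S)$,
\begin{equation}\label{eq:pairing}
\int_{S}\langle\nabla v_{c},\nabla u\rangle=\sum_{i=1}^{N-1}\frac{\pi}{a_{i}}(c_{i+1}-c_{i})\,\delta_{i}(u).
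\end{equation}

\begin{lemma}\label{lem:affine}
The maximum $K$ of $\Var(v_{c})/\cE(v_{c})$ over nonconstant $c$ satisfies
\[
K=\frac{\alpha a}{\pi\mu}+O(1).
\]
\end{lemma}

\begin{proof}
Write $|c|$ for the Euclidean norm. On a half-neck adjacent to $B_{j}$ we have $|v_{c}|\le|c|$ and
$|v_{c}-c_{j}|\le|c|s/a_{i}$, so $|v_{c}^{2}-c_{j}^{2}|\le2|c|^{2}s/a_{i}$. By \eqref{eq:neck}, the
integral of $v_{c}^{2}$ over this half-neck is $\pi c_{j}^{2}+O(|c|^{2}/a)$. Each half-neck thus makes up
for one removed unit disc, and $\int_{S}v_{c}^{2}=(1+O(a^{-1}))\,\alpha|c|^{2}$.

Apply this to $v_{c}-\kappa=v_{c-(\kappa,\dots,\kappa)}$ and minimise over $\kappa$. With $\bar c$ the
mean of the $c_{j}$, this gives the first of the formulas
\begin{equation}\label{eq:forms}
\begin{aligned}
\Var(v_{c})&=\bigl(1+O(a^{-1})\bigr)\,\alpha\sum_{j}(c_{j}-\bar c)^{2},\\
\cE(v_{c})&=\bigl(1+O(a^{-1})\bigr)\,\frac{\pi}{a}\sum_{i}(c_{i+1}-c_{i})^{2}.
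\end{aligned}
\end{equation}
The second follows from \eqref{eq:pairing} and Lemma \ref{lem:length}. The largest ratio of the first
sum to the second is $1/\mu$.
\end{proof}

\subsection{Functions without jumps}

\begin{lemma}\label{lem:poincare}
There is $C_{0}=C_{0}[N,k,\ell]$ such that $\Var(w)\le C_{0}\,\cE(w)$ for every $w\in H^{1}(S)$ with
$\delta_{1}(w)=\dots=\delta_{N-1}(w)=0$.
\end{lemma}

\begin{proof}
Let $\kappa_{j}$ be the mean of $w$ on $B_{j}$. The Poincar\'e and trace inequalities on the fixed
compact connected surface $B_{j}$ give
\begin{equation}\label{eq:block}
\int_{B_{j}}(w-\kappa_{j})^{2}+\int_{\partial B_{j}}(w-\kappa_{j})^{2}\le C\,\cE(w).
\end{equation}
In particular, the mean of $w$ on each boundary circle of $B_{j}$ is within $C\cE(w)^{1/2}$ of
$\kappa_{j}$. The two ends of a neck carry the same mean, so
$|\kappa_{j+1}-\kappa_{j}|\le C\cE(w)^{1/2}$. After subtracting $\kappa_{1}$ from $w$, we therefore have
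\eqref{eq:block} with every $\kappa_{j}$ replaced by $0$.

On a half-neck, in the coordinates $(s,\theta)$, the Cauchy--Schwarz inequality gives
\[
w(s,\theta)^{2}\le2w(0,\theta)^{2}+2s\int_{0}^{a_{i}}w_{s}(s',\theta)^{2}\dd s'.
\]
Integrating against $\omega^{2}\dd s\dd\theta\le4e^{-2s}\dd s\dd\theta$, we find that the integral of
$w^{2}$ over the half-neck is at most $4\int w(0,\theta)^{2}\dd\theta+2\cE(w)\le C\cE(w)$. Summing over
the blocks and half-necks yields $\int_{S}w^{2}\le C\cE(w)$.
\end{proof}

\subsection{The splitting}

\begin{proposition}\label{prop:split}
Every $u\in H^{1}(S)$ satisfies $\Var(u)\le(K+C_{0})\,\cE(u)$.
\end{proposition}

\begin{proof}
Choose $c$ with $c_{i+1}-c_{i}=\delta_{i}(u)$ for all $i$, and put $w:=u-v_{c}$. All jumps of $w$
vanish, so \eqref{eq:pairing} gives $\cE(u)=\cE(v_{c})+\cE(w)$. By the triangle inequality, the
definition of $K$, Lemma \ref{lem:poincare} and Cauchy--Schwarz,
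\[
\sqrt{\Var(u)}\le\sqrt{K\,\cE(v_{c})}+\sqrt{C_{0}\,\cE(w)}\le\sqrt{(K+C_{0})\,\cE(u)}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proof}

Let $\Sigma$ be a stacked Clifford torus. By Definition \ref{def:stacked} and Lemma \ref{lem:initial},
$\Psi^{*}g=(1+O(m^{-2}))h$. A $\cG$-invariant function on $\Sigma$, pulled back by $\Psi$, descends to
$S$. Passing to the quotient divides both $\Var$ and $\cE$ by $M$, and the rescaling multiplies $\Var$
by $R^{-2}$. So the ratio $\Var/\cE$ on $\Sigma$ is $(1+O(m^{-2}))R^{2}$ times the ratio on $S$.

On $S$ this ratio is at most $K+C_{0}$, by Proposition \ref{prop:split}, and it equals $K$ for some
$v_{c}$. The lift of $v_{c}$ is $\cG$-invariant, because $\cG$ preserves each toral region, each layer
of tunnels and the height $z$, hence also $t$. Therefore \eqref{eq:var} and Lemma \ref{lem:affine} give
\[
\frac{1}{\lambda^{\cG}(\Sigma)}=\bigl(1+O(m^{-2})\bigr)R^{2}\Bigl(\frac{\alpha a}{\pi\mu}+O(1)\Bigr).
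\]
Since $R^{2}=O(m^{-2})$ and
\[
\frac{R^{2}\alpha\,a}{\pi\mu}=\frac{2\pi^{2}}{M}\cdot\frac{M\mu}{8\pi}\cdot\frac{1}{\pi\mu}=\frac14,
\]
we obtain $\lambda^{\cG}(\Sigma)=4+O(m^{-2})$.

For large $m$ this exceeds $2$. Lemma \ref{lem:reflection} then shows that $\lambda_{1}(\Sigma)=2$,
with first eigenspace $\cL$. The dimension of $\cL$ is four, since $\Sigma$ has positive genus and so
lies in no great sphere. By Lemma \ref{lem:wiygul}, Wiygul's surfaces are among those considered. This
proves both theorems. \qed

\section{The balancing--spectrum identity revisited}\label{sec:remarks}

\subsection{The waist ratios}
By Lemma \ref{lem:length}, the equations \eqref{eq:balance} read
$b_{i+1}=(2-\mu)b_{i}-b_{i-1}+O(m^{-2})$. Induction from $b_{0}=0$ and $b_{1}=1$ gives
\[
b_{i}=\frac{\sin(i\pi/N)}{\sin(\pi/N)}+O(m^{-2}).
\]
The same lemma gives $M\pi/a_{i}=8\pi^{2}/\mu+O(m^{-2})$ for the total conductance of a layer. These
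are the formulas of \cite[Theorem B]{P}, and the cancellation of $\mu$ in Section \ref{sec:proof} is
the identity found there.

\subsection{Higher invariant eigenvalues}
Let $\lambda_{1}^{\cG}\le\lambda_{2}^{\cG}\le\cdots$ be the nonzero eigenvalues of the invariant
sector. The splitting also gives
\[
\lambda_{q}^{\cG}=4\,\frac{1-\cos(q\pi/N)}{1-\cos(\pi/N)}+O(m^{-2})\quad(1\le q\le N-1),
\qquad\lambda_{N}^{\cG}\ge m^{2}/C .
\]
To see this, let $K_{1}\ge\dots\ge K_{N-1}$ be the eigenvalues of $\Var$ relative to $\cE$ on the
functions $v_{c}$ modulo constants, and put $K_{N}=0$. By \eqref{eq:forms},
$K_{q}=\alpha a/(\pi\mu_{q})+O(1)$ for $q<N$. If $u$ is $\cE$-orthogonal to the first $q-1$
eigenvectors, then so is its piecewise affine part, and the proof of Proposition \ref{prop:split} gives
$\Var(u)\le(K_{q}+C_{0})\cE(u)$. By the min--max principle, the $q$-th largest eigenvalue of $\Var$
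relative to $\cE$ on the invariant functions modulo constants lies in $[K_{q},K_{q}+C_{0}]$. Rescaling
as in Section \ref{sec:proof} gives the claim.

As in \cite{P}, all estimates are for fixed $N,k,\ell$, and we assert no uniformity in these numbers.

\end{document}
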